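\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\s}{\sigma}
\newcommand{\twow}{2^{<\omega}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LK}{\mathcal{LK}}
\newcommand{\Kd}{K^{\diamond}}
\newcommand{\fd}{f^{\diamond}}

\title{A Perfect Set of Reals with Finite Self-Information and Optimal Compressive Power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A real $A$ has finite self-information if Levin's mutual information $I(A:A)$ is finite. Herbert built a perfect $\Pi^0_1$ class of such reals by keeping $K-K^A$ below a slowly growing function, and left open whether some bound of this kind is necessary. We determine exactly how much these reals can compress. Let $\Kd$ be the complexity obtained from Kraft--Chaitin sets in which a request of length $n$ may be withdrawn for a fee of $4^{-n}$. We construct a perfect $\Pi^0_1$ class $\PP$ of bounded self-information with $\min_{A\in\PP}K^A(\s)=\Kd(\s)+O(1)$, and we prove that every real $A$ with finite self-information satisfies $\Kd\le^+K^A$. Thus $K-\Kd$ is the least bound on $K-K^A$ that holds for all these reals, and one perfect class attains it. It follows that every such real is $LK$-below $\emptyset'$, that the sufficient condition of Hirschfeldt and Weber is not necessary, and that no countable family of bounds on $K-K^A$ characterizes finite self-information.
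\end{abstract}

\section{Self-Information and Compression}

An oracle $A$ may shorten the descriptions of a finite string $\s$, and the saving $K(\s)-K^A(\s)$ measures the information that $A$ holds about $\s$. Here $K$ is prefix-free Kolmogorov complexity; see \cite{dh,niesbook} for background. Levin \cite{levin} combined these savings into a measure of the information common to two reals (see also \cite{ver}).

\begin{definition}
For reals $A$ and $B$, let
$$I(A:B)=\log\sum_{\s,\tau\in\twow}2^{K(\s)-K^A(\s)+K(\tau)-K^B(\tau)-K(\s,\tau)}.$$
We say that $A$ has \emph{finite self-information} if $I(A:A)<\infty$.
\end{definition}

We write $\le^+$ for inequality up to an additive constant. For $f:\twow\to\mathbb N$, let $\LK(f)$ be the set of reals $A$ with $K\le^+K^A+f$, as in \cite{herbert2}. By a theorem of Nies \cite{nies}, $\LK(0)$ is the countable set of $K$-trivial reals. These all have finite self-information, and Hirschfeldt and Weber \cite{hw} answered a question of Levin by finding another real that does.

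Their example rests on a sufficient condition. A function $f$ is \emph{finite-to-one approximable} if it has a recursive approximation with $\forall i\,\forall^\infty\s\,\forall s\ f_s(\s)>i$. Call it a \emph{Hirschfeldt--Weber function} if also $\sum_{\s,\tau}2^{f(\s)+f(\tau)-K(\s,\tau)}<\infty$. It is shown in \cite{hw} that such a function exists, and for any such $f$ the members of $\LK(f)$ plainly have finite self-information. Herbert used this condition to obtain uncountably many examples.

\begin{thm}[Herbert \cite{herbert}]\label{herbertthm}
If $f$ is finite-to-one approximable, then $\LK(f)$ contains a perfect $\Pi^0_1$ class. Hence some perfect $\Pi^0_1$ class consists of reals with finite self-information.
\end{thm}

Herbert also found a perfect set inside the intersection of all these classes $\LK(f)$, and studied that intersection further in \cite{herbert2}. Lempp, Miller, Ng, Turetsky and Weber \cite{lmntw} built a perfect $\Pi^0_1$ class of reals that are low for dimension. These constructions aim at oracles that compress very little. They do not tell us how much a real with finite self-information \emph{can} compress, and Herbert \cite{herbert} recorded as open whether some condition like membership in $\LK(f)$ is necessary.

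We strengthen the second sentence of Theorem~\ref{herbertthm} by making the class compress as much as finite self-information allows. The exact amount is given by a variant of $K$.

\begin{definition}
A \emph{request} is a pair $\langle\s,n\rangle$. It has \emph{length} $n$, \emph{weight} $2^{-n}$ and \emph{fee} $4^{-n}$. A recursive sequence $(L_s)$ of finite sets of requests is \emph{admissible} if
$$\sum_{\langle\s,n\rangle\in L_s}2^{-n}\le1\ \text{ for all }s,\qquad\text{and}\qquad\sum_s\ \sum_{\langle\s,n\rangle\in L_s\setminus L_{s+1}}4^{-n}\le1.$$
Its \emph{limit} is the set of requests that lie in almost every $L_s$. We let $\Kd(\s)$ be the least $n$ such that $\langle\s,n\rangle$ is in the limit of a fixed universal admissible sequence (Lemma~\ref{universal}).
\end{definition}

The function $\Kd$ is $\Delta^0_2$ and satisfies $K^{\emptyset'}\le^+\Kd\le^+K\le^+2\Kd$. Our main result is the following pair of theorems. As usual, $[\alpha]$ is the set of reals extending $\alpha$.

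\begin{thm}\label{main}
There is a perfect $\Pi^0_1$ class $\PP$ such that
\begin{enumerate}
\item[(i)] $I(A:A)$ is bounded for $A\in\PP$, and
\item[(ii)] whenever $\PP\cap[\alpha]\neq\emptyset$, there is a constant $c$ such that for every $\s$ some $A\in\PP\cap[\alpha]$ has $K^A(\s)\le\Kd(\s)+c$.
\end{enumerate}
\end{thm}

\begin{thm}\label{converse}
For every $b$ there is a $c$ such that $I(A:A)\le b$ implies $\Kd(\s)\le K^A(\s)+c$ for all $\s$.
\end{thm}

So each nonempty relatively open part of $\PP$ compresses as well as all the reals with finite self-information put together. Let $\fd=\max(0,K-\Kd)$. In the next statement there is no definability hypothesis on $f$.

\begin{cor}\label{least}
For any $f:\twow\to\mathbb N$, the following are equivalent.
\begin{enumerate}
\item[(i)] Every real with finite self-information is in $\LK(f)$.
\item[(ii)] $\LK(f)\cap\PP$ is not meager in $\PP$.
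\item[(iii)] $\fd\le^+f$.
\end{enumerate}
\end{cor}

We also determine the size of this least bound. An \emph{order} is a nondecreasing unbounded function from $\mathbb N$ to $\mathbb N$.

\begin{thm}\label{size}
\begin{enumerate}
\item[(i)] $\sum_\s2^{\fd(\s)-K(\s)}<\infty$.
\item[(ii)] $\sum_\s2^{\fd(\s)-K(\s)}h(\fd(\s))=\infty$ for every recursive order $h$.
\item[(iii)] $\LK(\fd)$ contains a $\Delta^0_2$ real with infinite self-information.
\end{enumerate}
\end{thm}

A Hirschfeldt--Weber function satisfies $\sum_\s2^{2f(\s)-K(\s)}<\infty$. The answer to Herbert's question is that their condition becomes necessary when this exponent $2$ is lowered to $1$, but not before, and that no bound is both necessary and sufficient.

\begin{cor}\label{answer}
\begin{enumerate}
\item[(i)] There is a finite-to-one approximable $f$ such that $\sum_\s2^{f(\s)-K(\s)}<\infty$ and $\LK(f)$ contains every real with finite self-information.
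\item[(ii)] If $\sum_\s2^{pf(\s)-K(\s)}<\infty$ for some $p>1$, then $\LK(f)$ is meager in $\PP$. In particular, comeager many members of $\PP$ lie in $\LK(f)$ for no Hirschfeldt--Weber function $f$.
\item[(iii)] The set of reals with finite self-information is not a countable union of classes $\LK(f)$, whatever the complexity of the functions $f$.
\end{enumerate}
\end{cor}

Section 2 contains preliminaries. Theorem~\ref{main} is proved in Sections 3--5 and Theorem~\ref{converse} in Section 6. Section 7 proves the remaining statements and gives consequences for randomness and dimension.

\section{Mass and Requests}

Write $m=2^{-K}$ and $m^A=2^{-K^A}$. Fix a recursive approximation $m_s$ that is positive, nondecreasing in $s$, and eventually equal to $m$ at each string. We use the coding theorem in this form: a left-r.e.\ function $\nu\ge0$ on strings with finite sum is $O(m)$. The theorem relativizes. If a single procedure approximates $\nu^X$ from each oracle $X$, and the sums are bounded independently of $X$, then the constant in $\nu^X=O(m^X)$ is independent of $X$.

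Let $\U$ be the universal prefix-free oracle machine. For a string $\alpha$, the notation $\U^\alpha(p)\!\downarrow$ means that $|p|<|\alpha|$ and the computation halts in fewer than $|\alpha|$ steps, with all its queries inside $\alpha$. Let $D_\alpha$ be the finite set of programs that halt with oracle $\alpha$ but with no proper initial segment of $\alpha$. The \emph{mass} of $\alpha$ is
$$w(\alpha)=\sum_{p\in D_\alpha}2^{-|p|}.$$
The function $w$ is recursive, it vanishes on the empty string, and $\sum_{\alpha\prec X}w(\alpha)\le1$ for every real $X$. For $\alpha\preceq\beta$, let $(\alpha,\beta]=\{\gamma:\alpha\prec\gamma\preceq\beta\}$, and let $w(\alpha,\beta]$ be the total mass of this set.

Put $\chi(A)=\sum_\s m^A(\s)^2/m(\s)$.

\begin{lemma}\label{chi}
$I(A:A)=\log\chi(A)+O(1)$, uniformly in $A$.
\end{lemma}

\begin{proof}
With $r=m^A/m$ we have $2^{I(A:A)}=\sum_{\s,\tau}2^{-K(\s,\tau)}r(\s)r(\tau)$. The terms with $\s=\tau$ give the lower bound. For the upper bound, use $2r(\s)r(\tau)\le r(\s)^2+r(\tau)^2$ and the fact that both marginals of $2^{-K(\s,\tau)}$ are $O(m)$.
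\end{proof}

\begin{lemma}\label{pay}
Let $\nu\ge0$ be a left-r.e.\ function on strings with finite sum. There is a constant $C$ such that, for every $A$,
$$\chi(A)\le C\sum_{\alpha\prec A,\ w(\alpha)>0}\frac{w(\alpha)^2}{\nu(\alpha)}.$$
\end{lemma}

\begin{proof}
For each $\alpha$ and each $p\in D_\alpha$, give the amount $2^{-|p|}\nu(\alpha)/w(\alpha)$ to the string $\U^\alpha(p)$. This defines a left-r.e.\ function with finite sum, which is therefore at most $Cm$ for some $C$. If a shortest $A$-description $p$ of $\s$ lies in $D_\alpha$, with $\alpha\prec A$, then
$$\frac{m^A(\s)^2}{m(\s)}\le C\,2^{-|p|}\,\frac{w(\alpha)}{\nu(\alpha)}.$$
Now sum over $p\in D_\alpha$ and $\alpha\prec A$.
\end{proof}

\begin{lemma}\label{universal}
There is an admissible sequence, with all requests of length at least $1$, that is universal in the following sense. For every admissible sequence there is a $c$ such that, whenever $\langle\s,n\rangle$ is in its limit, $\langle\s,n+c\rangle$ is in the limit of the universal sequence. The resulting function $\Kd$ is $\Delta^0_2$, and $K^{\emptyset'}\le^+\Kd\le^+K\le^+2\Kd$.
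\end{lemma}

\begin{proof}
At stage $s$, for each $e\le s$, run the $e$th partial recursive sequence of finite sets for $s$ steps. Take the last term of its longest computed initial segment that obeys both inequalities, or $\emptyset$ if there is none. Add $e+1$ to the lengths of its requests, and let $L_s$ be the union of these sets. The $e$th sequence contributes weight at most $2^{-e-1}$ and fees at most $4^{-e-1}$. So $(L_s)$ is admissible and universal.

A request of length $n$ is withdrawn at most $4^n$ times, so the limit is a $\Delta^0_2$ set of weight at most $1$. An ordinary Kraft--Chaitin set gives an admissible sequence with no withdrawals. Hence $\Kd$ is total and $\Delta^0_2$, and $K^{\emptyset'}\le^+\Kd\le^+K$. Finally, every request that ever appears is either withdrawn or in the limit. The sum of $4^{-n}$ over this r.e.\ set of requests is thus at most $2$, which gives $K\le^+2\Kd$.
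\end{proof}

\section{Planning the Tree}

We must give short descriptions to the paths of a tree while keeping their self-information bounded. Lemma~\ref{pay} tells us what this costs. Suppose that a stretch of a path has mass at most $c$, and that we put $rw(\alpha)$ into $\nu(\alpha)$ for each $\alpha$ on it. We spend at most $rc$, and the stretch contributes at most $c/r$ to the sum in the lemma. A bounded contribution therefore costs about $c^2$. This is the source of the fee $4^{-n}$.

The tree is made of \emph{strands}. A strand is a growing path with side branches. For each current request $\langle\s,n\rangle$ it has a side branch that describes $\s$, and this branch is allowed mass proportional to $2^{-n}$. Each side branch is itself a strand, so every part of the class repeats the whole task at a smaller scale.

If a side branch acquires too much mass, its parent moves onto it. The idea of making heavy paths permanent and rebuilding above them comes from Herbert's Injury Subroutine \cite{herbert}. Here the side branches are attached in order of length, so a move at length $n$ destroys only those of length at least $n$. Up to scale, rebuilding them costs the sum of their fees. This sum is at most $2^{-n}$, because the current requests have weight at most $1$. The parent has gained a comparable amount of mass, and its total mass is bounded.

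A new request cannot simply be attached at the end of the strand, since restoring the order would mean rebuilding all the longer ones. We therefore keep one spare side branch for each length, and split new branches off it.

\section{The Construction}

From here through Section 5, $(L_s)$ is the universal admissible sequence.

A \emph{strand} $v$ has a \emph{depth} $d_v$, a \emph{capacity} $c_v$, a \emph{base} $b_v$ and an \emph{entry} $e_v\succeq b_v$, all fixed when it is created. It also has a \emph{tip} $t_v$, which starts at $e_v$ and may change. Its \emph{spine} is $(b_v,t_v]$, and we write $M_v=w(b_v,t_v]$. A strand is \emph{living} until it is killed. Killing a strand also kills all its descendants.

A strand $v$ has \emph{levels} $n=1,2,\dots$. At any time a finite initial segment of them is \emph{open}; at first none is. An open level $n$ has a \emph{fork} $\beta_{v,n}$, with $\beta_{v,n}0\preceq t_v$. A \emph{child} of $v$ created at this level has base $\beta_{v,n}$, depth $d_v+1$ and capacity $2u_{v,n}$, where
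$$u_{v,n}=2^{-n}c_v/32.$$
Each child either is a \emph{spare} or is \emph{labeled} by a request of length $n$. An open level always has exactly one living spare. A strand $v$ can perform four operations.

\begin{itemize}
\item \emph{Open.} Let $n$ be the least level that is not open. Open it with $\beta_{v,n}=t_v$, create a spare at level $n$ with entry $t_v1$, and replace $t_v$ by $t_v0$.
\item \emph{Split} at an open level $n$, for a request $q$ of length $n$. Kill the spare $y$ of that level. Create at level $n$ a new spare with entry $t_y0$ and a child labeled $q$ with entry $t_y1$.
\item \emph{Reset} level $n$. Close all levels $j\ge n$ and kill the children at these levels.
\item \emph{Absorb} a child $x$ at level $n$. Replace $t_v$ by $t_x$, and reset level $n$.
\end{itemize}

An open level $n$ of $v$ is \emph{overdue} if some multiple of $u_{v,n}$ is greater than $w(b_v,\beta_{v,n}]$ and at most $M_v$. A child $x$ is \emph{full} if $M_x\ge c_x$.

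We begin with a single strand, the \emph{root}. It has depth $0$, capacity $1$, and empty base and entry.

\medskip
\noindent\textbf{Stage $s$.} Call a strand \emph{old} if it is living at the start of the stage.

\smallskip
\noindent\textbf{Substage 1.} Kill every labeled strand whose label is not in $L_s$.

\smallskip
\noindent\textbf{Substage 2.} Go through the old strands $v$, skipping any that have died. For each open level $n$ of $v$, and each $q\in L_s$ of length $n$ that labels no living child of $v$, split for $q$.

\smallskip
\noindent\textbf{Substage 3.} Each old strand that is still living opens a level.

\smallskip
\noindent\textbf{Substage 4.} Repeat the following as long as possible. If a living strand has an overdue level, reset that level. Otherwise, if a living strand has a full living child, absorb that child.

\medskip
Substage 4 terminates, because each repetition kills a strand and creates none. At the end of a stage no level is overdue, and every living strand has $M_v\le c_v$.

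Every new tip extends a previous tip. So the union of the cones $[t_v]$ over the living strands never grows. Let $\PP$ be the intersection of these clopen sets over all stages. It is a $\Pi^0_1$ class.

\begin{lemma}\label{geometry}
At all times, the tips of distinct living strands are incomparable. If $x$ and $v$ are living, then $t_v\succeq e_x$ when $v$ is $x$ or a descendant of $x$, and $t_v$ is incomparable with $e_x$ otherwise.
\end{lemma}

\begin{proof}
Killing preserves these properties. An opening replaces the tip of $v$ by two incomparable extensions, which belong to $v$ and a new child of $v$. A split replaces the tip of a spare by two incomparable extensions, which belong to new strands with the same ancestors as that spare. An absorption passes the tip of $x$ to its parent, and the proper ancestors of $x$ are that parent and its ancestors. So each operation preserves both properties.
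\end{proof}

\begin{lemma}\label{gain}
Let $v$ be a strand.
\begin{enumerate}
\item[(i)] $M_v$ never decreases. An absorption at level $n$ increases it by more than $u_{v,n}$, and removes from the spine strings of total mass less than $u_{v,n}$.
\item[(ii)] Suppose that $v$ is living at both the start and the end of a stage, with $M_v$ equal to $M$ and $M'$ respectively. If level $n$ of $v$ is closed during the stage, then the real interval $(M,M']$ contains a multiple of $u_{v,n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
At an absorption no level is overdue, so $w(\beta_{v,n},t_v]<u_{v,n}$. This part of the spine is replaced by the spine of a full child, of mass at least $2u_{v,n}$. The only other change to a spine is an extension. This proves (i).

In (ii), some level $j\le n$ was overdue or had a child absorbed. Since $u_{v,j}$ is a multiple of $u_{v,n}$, it suffices to find a multiple of $u_{v,j}$ in $(M,M']$. For an absorption, use (i). For an overdue level, observe that no multiple of $u_{v,j}$ is greater than $w(b_v,\beta_{v,j}]$ and at most $M$. Indeed, either the level was open and not overdue at the start of the stage, or it was opened during the stage and $w(b_v,\beta_{v,j}]=M$.
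\end{proof}

The next estimate is where both admissibility inequalities are used.

\begin{lemma}\label{count}
For every strand $v$, we have $\sum_xc_x^2\le\frac{105}{256}\,c_v^2$, where $x$ ranges over all children of $v$ that are ever created.
\end{lemma}

\begin{proof}
A child at level $n$ has $c_x^2=4^{-n}c_v^2/256$. Charge $4^{-n}$ for each such child. We show that the total charge is at most $105$.

Let $\Delta_s$ be the increase of $M_v$ during stage $s$ if $v$ is living at both ends of that stage, and $0$ otherwise. Then $\sum_s\Delta_s\le c_v$. Suppose that $v$ creates children at stages $s_0<\dots<s_k$, and that level $n$ is closed at some stage in each interval $[s_i,s_{i+1})$. By Lemma~\ref{gain}(ii), $M_v$ passes $k$ different multiples of $u_{v,n}$, so
\begin{equation}\label{crossings}
k+1\le2+\frac{32\cdot2^n}{c_v}\sum_{s_0\le s<s_k}\Delta_s.
\end{equation}

In particular, level $n$ is opened at most $2+32\cdot2^n$ times. The charge for spares created by openings is at most $\sum_{n\ge1}4^{-n}(2+32\cdot2^n)<33$.

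Next let $q$ be a request of length $n$, and let $J$ be a maximal interval of stages with $q\in L_s$. During $J$, a child labeled $q$ is replaced only after level $n$ has been closed. By \eqref{crossings}, the charge for the children labeled $q$ created during $J$ is at most
$$2\cdot4^{-n}+\frac{32}{c_v}\sum_{s\in J}2^{-n}\Delta_s.$$
Sum over all pairs $(q,J)$. A finite $J$ ends in a withdrawal, and an infinite $J$ puts $q$ in the limit, so the first terms add up to at most $4$. Each $L_s$ has weight at most $1$, so the second terms add up to at most $32$. The labeled children are therefore charged at most $36$.

Each split creates one spare along with one labeled child, so the remaining spares are also charged at most $36$. The total is at most $33+36+36=105$.
\end{proof}

Call a strand \emph{permanent} if it is never killed. The root is permanent. Let $v$ be permanent. By Lemma~\ref{gain}(ii), each level of $v$ is closed only finitely often. Since $v$ opens a level at every stage after its creation, each level is eventually open forever, with a final fork. By Lemma~\ref{count}, each level has only finitely many children in all, so its living children are eventually a fixed set of permanent strands. They include a spare and, by Substage 2, a child labeled by each request of that length in the limit of $(L_s)$.

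Let $S_v$ be the union of the final forks of $v$. Every initial segment of $S_v$ is extended by $t_v$ at all late stages, so $S_v\in\PP\cap[e_v]$.

\begin{lemma}\label{paths}
For every $A\in\PP$ there is a sequence $v_0,v_1,\dots$ of permanent strands with $e_{v_i}\prec A$, in which $v_0$ is the root and $v_{i+1}$ is a child of $v_i$. Either the sequence is infinite, or it ends at some $v_k$ with $A=S_{v_k}$. Moreover, every neighborhood of $A$ contains $[e_v]$ for some permanent $v$, and $\PP$ is perfect.
\end{lemma}

\begin{proof}
Suppose that $v$ is permanent, $e_v\prec A$ and $A\ne S_v$. Choose $n$ such that $A$ does not extend $\beta_{v,n}0$, where $\beta_{v,n}$ is the final fork. Consider a stage after levels $1,\dots,n$ of $v$ and their children have settled. By Lemma~\ref{geometry}, $A$ extends the tip of $v$ or of a descendant of $v$. The tip of $v$, and the entries of its children at levels above $n$, all extend $\beta_{v,n}0$. So $A$ extends the entry of a child at a level at most $n$, and this child is permanent. Iterating gives the sequence.

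If the sequence is infinite, the entries $e_{v_i}$ are arbitrarily long initial segments of $A$. If $A=S_{v_k}$, the entries of permanent children of $v_k$ at high levels agree with $A$ on arbitrarily long initial segments. Finally, for permanent $v$ the set $\PP\cap[e_v]$ contains two different reals, namely $S_v$ and $S_x$ for any permanent child $x$ of $v$.
\end{proof}

\section{Bounding the Mass}

We need two bounds. The first concerns what we spend without an oracle, and the second concerns the descriptions that we give to the paths.

Let $Y_v$ be the set of strings that lie on the spine of $v$ at the end of some stage at which $v$ is living. Define a left-r.e.\ function by
$$\nu(\alpha)=\sum_{v\,:\,\alpha\in Y_v}2^{d_v}c_v\,w(\alpha).$$

\begin{lemma}\label{bounded}
The function $\nu$ has finite sum, and $I(A:A)$ is bounded for $A\in\PP$.
\end{lemma}

\begin{proof}
By Lemma~\ref{gain}(i), the total mass that has been removed from the spine of $v$ is never more than $M_v$. So $Y_v$ has mass at most $2c_v$. By Lemma~\ref{count} and induction, the sum of $c_v^2$ over all strands of depth $d$ is at most $(105/256)^d$. Hence
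$$\sum_\alpha\nu(\alpha)\le2\sum_v2^{d_v}c_v^2\le2\sum_{d\ge0}\Big(\frac{210}{256}\Big)^d<\infty.$$

Let $A\in\PP$, with $v_0,v_1,\dots$ as in Lemma~\ref{paths}. The nonempty initial segments of $A$ are partitioned into the pieces $(b_{v_i},b_{v_{i+1}}]$, together with a last piece beyond $b_{v_k}$ if the sequence ends at $v_k$. Any finite part of the $i$th piece is on the spine of $v_i$ at all late stages. So this piece has mass at most $c_{v_i}$, and $\nu\ge2^ic_{v_i}w$ on it. It follows that
$$\sum_{\alpha\prec A,\ w(\alpha)>0}\frac{w(\alpha)^2}{\nu(\alpha)}\le\sum_i2^{-i}\le2.$$
Now apply Lemmas~\ref{pay} and~\ref{chi}.
\end{proof}

\begin{lemma}\label{own}
For each real $X$ and each $d\ge1$, the sum of $c_x$ over all labeled strands $x$ of depth $d$ with $e_x\prec X$ is at most $2$.
\end{lemma}

\begin{proof}
List these strands in order of creation, and let $x$ and $y$ be consecutive in the list. We claim that $x$ was absorbed, and that its last tip $t$ satisfies $t\preceq b_y\prec X$.

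The entries $e_x$ and $e_y$ are comparable, so by Lemma~\ref{geometry} the strand $x$ is dead when $y$ is created. Consider the operation that killed $x$. Just before it, the tips comparable with $e_x$ belonged to $x$ and its descendants, all of which it kills. The tip of a killed strand is reused only if that strand is the spare being split or the child being absorbed. Such a strand has least depth among those killed by the operation, so it is not a proper descendant of $x$. Also, $x$ is not a spare. Thus, unless $x$ itself was absorbed, no later tip is comparable with $e_x$. Since $e_y$ is such a tip, $x$ was absorbed. Immediately afterwards $t$ is the only tip comparable with $e_x$, and it belongs to the parent of $x$. Hence every later tip that is an initial segment of $X$ extends $t$. In particular $t\preceq e_y\prec X$.

Consider the most recent opening, before the creation of $y$, of the level at which $y$ is created. Suppose that this opening preceded the absorption of $x$. Just after the absorption, the level then had a living spare $y'$ of depth $d$. The strand $y$ arises from $y'$ by successive splits, so $e_{y'}\preceq e_y\prec X$. Thus $t$ is comparable with $e_{y'}$. By Lemma~\ref{geometry}, the parent of $x$ is $y'$ or a descendant of $y'$, which is impossible since that parent has depth $d-1$.

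So the opening came after the absorption. The fork $b_y$ was a tip at that time and is an initial segment of $X$. Therefore $t\preceq b_y$, as claimed.

Consequently the strands in the list, apart from the last one if there is one, were absorbed with pairwise disjoint spines along $X$. They were full, so their capacities add up to at most $1$. The last strand has capacity at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The class $\PP$ is $\Pi^0_1$, it is perfect by Lemma~\ref{paths}, and (i) is Lemma~\ref{bounded}.

For (ii), let $\mu^X(\s)$ be the sum of $2^{-d_x}c_x$ over all strands $x$ that have $e_x\prec X$ and a label of the form $\langle\s,n\rangle$. This function is left-r.e.\ uniformly in $X$, and its sum is at most $2$ by Lemma~\ref{own}. So $\mu^X=O(m^X)$, uniformly in $X$.

Suppose that $\PP\cap[\alpha]\ne\emptyset$, and choose a permanent $v$ with $\alpha\preceq e_v$. Given $\s$, let $n=\Kd(\s)$. Then $v$ has a permanent child $x$ labeled $\langle\s,n\rangle$. The real $A=S_x$ lies in $\PP\cap[\alpha]$ and satisfies
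$$\mu^A(\s)\ge2^{-d_v-1}\cdot2^{-n}c_v/16.$$
Hence $K^A(\s)\le n+c$, where $c$ depends only on $v$.
\end{proof}

\section{Extending to All Reals with Finite Self-Information}

We now prove Theorem~\ref{converse}. The plan is to let each oracle describe its own initial segments. If the oracle has small self-information, this forces $m$ to be large on those segments. Whenever $m$ becomes too large on a set of incomparable strings, we strengthen all their descriptions at once. This is cheap, since a single oracle passes through at most one of them. The total amount added serves as a clock, and a request of weight about $2^{-n}$ is kept for at least $2^{-n}$ units of its time. Charging requests in proportion to their weight as a clock advances is similar to the rent in Young's Landlord algorithm for caching \cite{young}.

Let $N=\{\alpha:w(\alpha)>0\}$ and $N_s=\{\alpha\in N:|\alpha|\le s\}$. In this section, sums over oracle strings range over $N$.

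\begin{lemma}\label{amplify}
There are recursive families of rationals $a_s(\alpha)$, for $\alpha\in N$, and $\theta_s$, nondecreasing in $s$, with $a_0=w$ and $\theta_0=0$, such that
\begin{enumerate}
\item[(i)] $\theta_s\le2$ for all $s$;
\item[(ii)] $\sum_{\beta\preceq\alpha}\big(a_s(\beta)-a_r(\beta)\big)\le\theta_s-\theta_r$ for all $\alpha$ and all $r\le s$;
\item[(iii)] $\sum_{\alpha\in F}m_s(\alpha)w(\alpha)/a_s(\alpha)^2\le1$ for every antichain $F\subseteq N_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $a=w$ and $\theta=0$. At stage $s$, as long as some antichain $F\subseteq N_s$ violates (iii) for the current $a$, put $\varepsilon=\min_{\alpha\in F}w(\alpha)$. Add $\varepsilon$ to $\theta$ and to $a(\alpha)$ for each $\alpha\in F$. Let $a_s$ and $\theta_s$ be the values at the end of the stage. Property (ii) holds because a chain meets $F$ at most once.

The quantity $\sum_\alpha m(\alpha)\big(1-w(\alpha)/a(\alpha)\big)$ always lies in $[0,1]$. Since $\varepsilon\le a(\alpha)$ for $\alpha\in F$, one step increases it by
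$$\sum_{\alpha\in F}\frac{m(\alpha)w(\alpha)\,\varepsilon}{a(\alpha)(a(\alpha)+\varepsilon)}\ \ge\ \frac\varepsilon2\sum_{\alpha\in F}\frac{m_s(\alpha)w(\alpha)}{a(\alpha)^2}\ >\ \frac\varepsilon2.$$
So $\theta\le2$ at all times. Within a stage $\varepsilon$ is bounded away from $0$, so the stage terminates, and then (iii) holds.
\end{proof}

Let $a=\lim_sa_s$. For every $X$ we have $\sum_{\alpha\prec X}a(\alpha)\le3$. The coding theorem gives $a(\alpha)=O(m^X(\alpha))$ for $\alpha\prec X$, uniformly in $X$. Fix the bound $b$ of Theorem~\ref{converse}. By Lemma~\ref{chi} there is an integer $C\ge1$ such that
\begin{equation}\label{cost}
\sum_{\alpha\prec A}\frac{a(\alpha)^2}{m(\alpha)}\le C\qquad\text{whenever }I(A:A)\le b.
\end{equation}

Let $E_s$ be the finite set of pairs $(\alpha,p)$ with $p\in D_\alpha$ for which there is a \emph{witness} $r$, meaning that
$$|\alpha|\le r\le s,\qquad\sum_{\beta\preceq\alpha}\frac{a_r(\beta)^2}{m_r(\beta)}\le C,\qquad\theta_s-\theta_r\le2^{-|p|}.$$

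\begin{lemma}\label{weight}
$\sum_{(\alpha,p)\in E_s}2^{-|p|}\le8C$ for every $s$.
\end{lemma}

\begin{proof}
For $\beta\in N_s$, let $\lambda(\beta)$ be the maximum of $\sum_{\gamma\in F}m_s(\gamma)w(\gamma)/a_s(\gamma)^2$ over all antichains $F\subseteq N_s$ of strings $\gamma\succeq\beta$. Then $\lambda$ is positive and does not increase under extension. By Lemma~\ref{amplify}(iii), its sum over any antichain is at most $1$. Taking $F=\{\beta\}$ gives
\begin{equation}\label{rate}
\frac{w(\beta)}{\lambda(\beta)}\le\frac{a_s(\beta)^2}{m_s(\beta)}.
\end{equation}
Put $R(\alpha)=\sum_{\beta\preceq\alpha}w(\beta)/\lambda(\beta)$.

We first show that $R(\alpha)\le8C$ whenever $(\alpha,p)\in E_s$. Let $r$ be a witness, and call $\beta\preceq\alpha$ \emph{good} if $a_s(\beta)\le2a_r(\beta)$. By \eqref{rate} and $m_s\ge m_r$, the good strings contribute at most $4C$ to $R(\alpha)$. By Lemma~\ref{amplify}(ii),
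$$\sum_{\beta\preceq\alpha}\big(a_s(\beta)-a_r(\beta)\big)\le2^{-|p|}\le w(\alpha)\le a_r(\alpha).$$
So $\alpha$ itself is good, and hence $w(\alpha)/\lambda(\alpha)\le4C$. Any $\beta$ that is not good has $w(\beta)\le a_r(\beta)<a_s(\beta)-a_r(\beta)$, so these strings have total mass at most $w(\alpha)$. As $\lambda(\beta)\ge\lambda(\alpha)$, they contribute at most $w(\alpha)/\lambda(\alpha)\le4C$. Thus $R(\alpha)\le8C$.

To each $\alpha\in N_s$ with $R(\alpha)\le8C$, assign the real interval
$$J_\alpha=\big(R(\alpha)-w(\alpha)/\lambda(\alpha),\ R(\alpha)\big]\subseteq(0,8C].$$
Distinct comparable strings receive disjoint intervals. So for each $z$ the set $\{\alpha:z\in J_\alpha\}$ is an antichain, and
$$\sum_{\alpha\in N_s,\ R(\alpha)\le8C}w(\alpha)=\int_0^{8C}\sum_{\alpha\,:\,z\in J_\alpha}\lambda(\alpha)\,dz\le8C.\qedhere$$
\end{proof}

\begin{lemma}\label{fees}
$\sum_s\sum_{(\alpha,p)\in E_s\setminus E_{s+1}}4^{-|p|}\le16C$.
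\end{lemma}

\begin{proof}
Let $[r,s]$ be a finite maximal interval of stages during which $(\alpha,p)$ belongs to $E_j$. The witness at stage $r$ is $r$ itself, since a smaller witness would also work at stage $r-1$. As $r$ is not a witness at stage $s+1$, we have $\theta_{s+1}-\theta_r>2^{-|p|}$. Therefore
$$4^{-|p|}\le\sum_{j=r}^s2^{-|p|}(\theta_{j+1}-\theta_j).$$
Sum over all pairs and all such intervals. By Lemma~\ref{weight}, the result is at most $8C\sum_j(\theta_{j+1}-\theta_j)\le16C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}]
Choose $k$ with $2^k\ge8C$. By Lemmas~\ref{weight} and~\ref{fees}, the sets
$$\{\langle\U^\alpha(p),|p|+k\rangle:(\alpha,p)\in E_s\}$$
form an admissible sequence. Suppose that $I(A:A)\le b$. Let $p$ be a shortest $A$-description of $\s$, with $p\in D_\alpha$ and $\alpha\prec A$. For all large $s$ we have $m_s(\beta)=m(\beta)$ for every $\beta\preceq\alpha$. Since $a_s\le a$, inequality \eqref{cost} shows that $s$ is then a witness for $(\alpha,p)\in E_s$. So $\langle\s,K^A(\s)+k\rangle$ is in the limit. The sequence depends only on $b$, and the theorem follows from Lemma~\ref{universal}.
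\end{proof}

\section{The Optimal Bound}

\begin{proof}[Proof of Corollary~\ref{least}]
Theorem~\ref{converse} shows that (iii) implies (i), and the Baire category theorem shows that (i) implies (ii). Assume (ii). The class $\LK(f)$ is the union of the closed sets $\{A:K\le K^A+f+c\}$ for $c\in\mathbb N$, so one of them contains a nonempty set $\PP\cap[\alpha]$. By Theorem~\ref{main}(ii), $K\le^+\Kd+f$, which is (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{size}(i) and (ii)]
Part (i) holds because $2^{\fd-K}=\max(2^{-K},2^{-\Kd})$.

For (ii), choose a recursive sequence $n_k\ge k^2+2k$, for $k\ge1$, such that $h(n_k-2k)\ge4^k$. From stage $k$ on, maintain a block of $2^{n_k-k}$ strings, and request each of them with length $n_k$. When the sum of $m_s$ over the block exceeds $2^{-n_k}$, withdraw these requests and replace the block by strings never used before.

The $k$th block has weight $2^{-k}$. It is replaced at most $2^{n_k}$ times, for a fee of $2^{-n_k-k}$ each time. So the sequence is admissible.

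The sum of $m$ over the final $k$th block is at most $2^{-n_k}$. Hence, for a constant $c$, at least half of its strings satisfy
\begin{equation}\label{gap}
K(\s)\ge2n_k-k-1\qquad\text{and}\qquad\Kd(\s)\le n_k+c.
\end{equation}
For large $k$ these strings have $\fd(\s)\ge n_k-2k$. They contribute at least $2^{n_k-k-1}\cdot2^{-n_k-c}\cdot4^k=2^{k-1-c}$ to the sum, which therefore diverges.
\end{proof}

Part (iii) is proved by a cost function construction in the sense of \cite[Section 5.3]{niesbook}. The cost of a change is the sum of the \emph{squares} of the weights of the descriptions it destroys.

\begin{proof}[Proof of Theorem~\ref{size}(iii)]
We build a $\Delta^0_2$ real $Z$ with $\Kd\le^+K^Z$ and $\chi(Z)=\infty$. We keep a current string $z$, initially empty, and a finite initial segment of \emph{active} numbers $n\ge1$. An active $n$ has a string $\s_n$ and a position $\zeta_n$ with $\zeta_n0\preceq z$. At stage $s$ there are two cases.

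\smallskip
\noindent\textbf{Case 1.} No active $n$ has $m_s(\s_n)>4^{-n}$. Activate the least inactive $n$, with $\zeta_n=z$ and with a string $\s_n$ never used before. Set $\mu^X(\s_n)=2^{-n}$ for all $X\succ z0$, and replace $z$ by $z0$. (All values of $\mu^X$ not set in this way are $0$.)

\smallskip
\noindent\textbf{Case 2.} Otherwise the least active $n$ with $m_s(\s_n)>4^{-n}$ \emph{acts}. Deactivate all $j\ge n$, and let
$$Q=\sum_{\alpha\in(\zeta_n,z]}\ \sum_{p\in D_\alpha}4^{-|p|}.$$
If $Q\le4^{-n}$, \emph{cut}: replace $z$ by $\zeta_n1$. If $Q>4^{-n}$, \emph{keep} $z$ as it is.

\smallskip
Since the strings $\s_n$ are never reused, the sum of $4^{-n}$ over all actions is at most $1$. So each $n$ acts finitely often and is eventually active forever. Let $Z$ be the union of the final positions. The final strings satisfy $m(\s_n)\le4^{-n}$.

The sets $\{\langle\U^z(p),|p|\rangle:\U^z(p)\!\downarrow\}$, taken at successive stages, have weight at most $1$. Requests are withdrawn only at cuts, and a cut by $n$ incurs fees of at most $4^{-n}$. So this sequence is admissible, and $\Kd\le^+K^Z$. In particular $Z\in\LK(\fd)$.

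We next bound $\sum_\s\mu^Z(\s)$. The final activations contribute at most $1$. Note that $z$ only grows or moves to the right, so it never returns to a string that it has left. Consider an activation at a position $\zeta$ with $\zeta0\prec Z$ that is canceled when $n$ acts. This action cannot be a cut, so it is a keep. Moreover, the string $z$ that it keeps is an initial segment of $Z$. Otherwise, the first cut to leave that string would be at a position already held by a number less than $n$, and would also leave $\zeta0$. Call a keep \emph{true} if its string $z$ is an initial segment of $Z$.

A true keep by $n$ cancels activations that contribute at most $\sum_{j\ge n}2^{-j}=2\cdot2^{-n}$. Since $Q>4^{-n}$, we have
$$2^{-n}\le\sum_{\alpha\in(\zeta_n,z]}\ \sum_{p\in D_\alpha}\min\big(2^{n-2|p|},\,2^{-n}\big).$$
For fixed $n$, the sets $(\zeta_n,z]$ of the true keeps by $n$ are pairwise disjoint and lie along $Z$. For fixed $p$, we have $\sum_n\min(2^{n-2|p|},2^{-n})\le3\cdot2^{-|p|}$. So the canceled activations contribute at most $6$.

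Thus $\mu^Z$ has finite sum, and $\mu^Z=O(m^Z)$. For the final strings $\s_n$, the terms $m^Z(\s_n)^2/m(\s_n)$ are therefore bounded away from $0$. Hence $\chi(Z)=\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{answer}]
For (i), take the maximum of $\fd$ and a Hirschfeldt--Weber function. It is finite-to-one approximable because $\fd$ is $\Delta^0_2$. The sum converges by Theorem~\ref{size}(i), and Corollary~\ref{least} applies.

For (ii), suppose that $\LK(f)$ is not meager in $\PP$. Then $\fd\le^+f$, so $2^{\fd}\fd=O(2^{pf})$. This contradicts Theorem~\ref{size}(ii) with $h$ the identity. The second sentence of (ii) follows because there are only countably many Hirschfeldt--Weber functions.

For (iii), one class $\LK(f)$ in such a union would be nonmeager in $\PP$. It would then include $\LK(\fd)$, and so by Theorem~\ref{size}(iii) it would contain a real with infinite self-information.
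\end{proof}

We close with two consequences for other lowness notions. Recall that $A\le_{LK}B$ means $K^B\le^+K^A$.

\begin{cor}
If $A$ has finite self-information, then $A\le_{LK}\emptyset'$. In particular, every $2$-random real is Martin-L\"of random relative to $A$.
\end{cor}

\begin{proof}
We have $K^{\emptyset'}\le^+\Kd\le^+K^A$. The second statement follows from the relativized Levin--Schnorr theorem.
\end{proof}

A real $A$ is \emph{low for dimension} if relativizing to $A$ leaves the effective Hausdorff dimension of every real unchanged. By \cite{lmntw}, this holds if and only if $\lim_\s K^A(\s)/K(\s)=1$. The methods of \cite{hw,herbert} yield examples of both this property and finite self-information, but the second property does not imply the first.

\begin{cor}
Every real $A$ with finite self-information satisfies $\liminf_\s K^A(\s)/K(\s)\ge1/2$. Equality holds for comeager many $A\in\PP$, and these reals are not low for dimension.
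\end{cor}

\begin{proof}
The inequality follows from $K\le^+2\Kd\le^+2K^A$. For each $j\ge1$, the set of $A$ for which some $\s$ has $K(\s)>j$ and $K^A(\s)<(1/2+1/j)K(\s)$ is open. It is dense in $\PP$ by \eqref{gap} and Theorem~\ref{main}(ii), since $k/n_k\to0$. Intersect these sets over all $j$.
\end{proof}

\end{document}
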